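\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumptions}{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\av}{av}

\title{Minimax Rates for Functional Time Series Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

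\begin{document}
\maketitle

\begin{abstract}
In a regression between two stationary functional time series, the unknown is a sequence of Hilbert--Schmidt operators, one for each lag. We determine the minimax mean square error for estimating this sequence from $T$ observations, under the conditions introduced by Pham and Panaretos. Let $\alpha>1$ describe the decay of the eigenvalues of the spectral density operator, $\beta>1/2$ the regularity of the transfer function in the corresponding eigenbasis, and $s\ge6$ the decay of the filter and of the autocovariances in the lag. We show that the minimax risk is of exact order $T^{-\rho}$, where
\[
\frac1\rho=\max\Big\{\frac{\alpha+2\beta}{2\beta-1}+\frac1{2s+1},\ \ \frac{2\alpha}{2\beta-1},\ \ 1+\frac{\alpha}{2s(2\alpha-1)}\Big\}.
\]
This improves the previously known rate by a power of $T$ wherever the latter applies. No relation between $\alpha$ and $\beta$ is imposed, no exceptional event is removed from the risk, and the errors need only have finite variance. The rate is attained by regularised least squares over a moving window of lags, followed by a lag-by-lag validation step. Each of the three terms dominates on an open set of parameters.
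\end{abstract}

\tableofcontents

\section{Introduction}

In the functional linear model $Y=\B X+\epsilon$, an operator $\B$ is to be recovered from $T$ independent copies of $(X,Y)$, where $X$ is a random function. The covariance operator of $X$ is compact, so the problem is ill-posed. Suppose that its $j$th eigenvalue is of order $j^{-\alpha}$, and that $\B$ has size at most $j^{-\beta}$ on the $j$th eigenfunction. For scalar responses and a range of $(\alpha,\beta)$, \citet{HH07} showed that the optimal rate for the squared estimation error is
\[
T^{-\rho_0},\qquad \rho_0=\frac{2\beta-1}{\alpha+2\beta}.
\]
\citet{IK18} obtained the same rate for functional responses.

This paper concerns the time series version of the problem. The covariates form a stationary process, and the response depends on all of them through a filter,
\[
Y_t=\sum_{u\in\mathbb Z}\B_uX_{t-u}+\epsilon_t .
\]
The part of the covariance is now played by the spectral density operator \citep{PT13}. \citet{HKK15} constructed consistent estimators of $\{\B_u\}$ by spectral truncation. The first rate of convergence is due to \citet{PP18}, whose framework we adopt. They apply Tikhonov regularisation to a periodogram smoothed with bandwidth $T^{-\gamma}$. Assuming $\alpha<\beta+1/2$ and weak dependence in the sense of \citet{Bri01}, they bound the mean square error, restricted to an event of probability tending to one, by
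\begin{equation}\label{old}
O\big(T^{-(\rho_0-\gamma)}\big),\qquad \frac{\alpha-1}{\alpha+2\beta}<\gamma<\frac{2\beta-\alpha}{\alpha+2\beta}.
\end{equation}
Later work has treated sparsely observed covariates \citep{RP20}. For the functional autoregression of order one, where a single operator is unknown, \citet{CP22} give estimation rates and \citet{MR26} give minimax prediction rates. For the estimation of a whole filter, we know of no improvement of \eqref{old}, and of no lower bound other than the one inherited from the independent case.

We find the exact minimax rate, for all $\alpha>1$ and $\beta>1/2$ and for every degree of lag decay that \citet{PP18} allow. In their range of parameters, the optimal exponent lies strictly between $\rho_0-\gamma$ and $\rho_0$. In the principal regime, the loss relative to $\rho_0$ is due only to the number of unknown lags, and is already present for independent Gaussian covariates of known law. There are two further regimes. They arise because summability of fourth order cumulants allows a process to avoid a direction for a long time, or to display a spurious autocorrelation at a remote lag.

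The estimator that attains the rate is defined in the time domain, and borrows three known devices. It is regularised by Showalter's method, that is, by early stopping of a gradient flow \citep{EHN96}. It is averaged over translations of the lag window, as in the cycle spinning of \citet{CD95}. Its coefficients are thresholded, as one expects for a constraint of $\ell^1$ type \citep{DJ98}. The concentration inequalities that usually justify thresholding are not available here. We replace them with one-dimensional tests on a second half of the sample, carried out at several levels of regularisation.

Sections \ref{sec:notation} and \ref{sec:background} fix notation and recall the objects attached to a functional time series. Section \ref{sec:model} introduces the model and its normal equations, and Section \ref{sec:method} defines the estimator. The main result, Theorem \ref{main}, is stated and compared with \eqref{old} in Section \ref{sec:rate}. It is proved in Section \ref{sec:proof}, with the help of four lemmas collected in the Appendix.

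\section{Basic Definitions and Notation}\label{sec:notation}

Let $H=L^2([0,1],\mathbb R)$, complexified when Fourier transforms are taken. We write $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and nuclear norms, and put $(f\otimes g)h=\langle g,h\rangle f$. For an integral operator with continuous kernel, $\|\cdot\|_{\sup}$ is the supremum norm of the kernel.

A \emph{filter} is a sequence $w=(w_u)_{u\in\mathbb Z}$ of Hilbert--Schmidt operators on $H$. We set
\[
\|w\|^2=\sum_u\|w_u\|_2^2,\qquad |w|_1=\sum_u\|w_u\|_2,\qquad (S^jw)_u=w_{u-j},
\]
and denote by $\mathbb F$ the Hilbert space of filters with $\|w\|<\infty$. A scalar function on $\mathbb Z$ acts on filters by multiplication. Functions of a self-adjoint operator, such as $\min(\Sigma,a)$, are defined by the spectral calculus, and $[\cdot,\cdot]$ is the commutator. The constants implied by $\lesssim$ and $\asymp$ depend only on the parameters $\alpha,\beta,s,C_0$ of Section \ref{sec:rate}. The sample size $T$ is always taken large enough in terms of these parameters.

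\section{Functional Time Series Background}\label{sec:background}

Let $\{X_t\}_{t\in\mathbb Z}$ be a centred, strictly stationary process in $H$ with $\E\|X_0\|^4<\infty$. Its autocovariance operators and, when these are nuclear summable, its spectral density operators are
\[
\R_t=\E[X_t\otimes X_0],\qquad \F_\omega=\sum_te^{-\ii t\omega}\R_t,\qquad \omega\in[-\pi,\pi].
\]
We omit the customary factor $1/(2\pi)$.

For random elements $U,V,U',V'$ with finite fourth moments, $\cum(U,V,U',V')$ denotes the operator on $H\otimes H$ whose entry in row $(i,k)$ and column $(i',k')$ is the cumulant of the coordinates $U_i,V_k,U'_{i'},V'_{k'}$ in an orthonormal basis. By multilinearity, applying a bounded operator to one of the four arguments multiplies the nuclear norm by at most the norm of that operator. We write
\[
\kappa(t_1,t_2,t_3)=\|\cum(X_{t_1},X_{t_2},X_{t_3},X_0)\|_1 .
\]

\section{Functional Time Series Regression}\label{sec:model}

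Write $(w*X)_t=\sum_uw_uX_{t-u}$. We observe $(X_t,Y_t)$ for $0\le t<T$, where
\begin{equation}\label{model}
Y_t=(\B*X)_t+\epsilon_t ,
\end{equation}
and wish to estimate the filter $\B=(\B_u)$ under the loss $\|\widehat\B-\B\|^2=\sum_u\|\widehat\B_u-\B_u\|_2^2$.

\begin{assumptions}[Covariates and Errors]\label{assA}
\mbox{}
\begin{itemize}
\item[(A1)] The process $\{X_t\}$ is centred and strictly stationary, with $\E\|X_0\|^4<\infty$.
\item[(A2)] The $\epsilon_t$ are centred i.i.d.\ elements of $H$, independent of $\{X_t\}$, with $\E\|\epsilon_0\|^2\le C_0$.
\end{itemize}
\end{assumptions}

The normal equations are $\E[Y_0\otimes X_{-v}]=(\Gamma\B)_v$, where $\Gamma$ is the operator on $\mathbb F$ given by
\[
(\Gamma w)_v=\sum_uw_u\R_{v-u}.
\]
This operator is bounded and self-adjoint, and it commutes with $S$. It is nonnegative because $\langle\Gamma w,w\rangle=\E\|(w*X)_0\|^2$. The Fourier transform turns it into right multiplication by $\F_\omega$. In particular, if $\Q_\omega=\sum_ue^{-\ii u\omega}\B_u$ is the transfer function, then
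\begin{equation}\label{parseval}
\|e^{-a\Gamma}\B\|^2=\frac1{2\pi}\int_{-\pi}^{\pi}\|\Q_\omega e^{-a\F_\omega}\|_2^2\,d\omega,\qquad a\ge0 .
\end{equation}

\section{Methodology for Estimation}\label{sec:method}

We split the observations into two consecutive halves. The first half proposes a value for each $\B_u$, and the second half decides whether to keep it. Both steps use the following pilot estimator.

\subsection{The Pilot Estimator}\label{sec:pilot}

Fix one half of the sample, and let $\mathcal T$ consist of its $n=\lfloor T/4\rfloor$ central time points. The pilot depends on an integer $M=o(T)$ and on a real number $d$ with $1\le d\le M$. Put
\[
W=\{-2M,\dots,2M\},\quad \bX_t=(X_{t-v})_{v\in W}\in H^W,\quad
\hS=\frac1n\sum_{t\in\mathcal T}\bX_t\otimes\bX_t,\quad \Sigma=\E\hS .
\]
The space $\mathbb F_W$ of filters supported in $W$ is identified with the space of Hilbert--Schmidt operators $H^W\to H$, so that $w\bX_t=(w*X)_t$. Let $g_d(x)=(1-e^{-dx})/x$, with $g_d(0)=d$, and let $\av_j$ denote the average over the integers $|j|\le M$. The pilot estimator is
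\begin{equation}\label{pilot}
\widetilde\B(d,M)=\av_j\,S^{-j}\Big[\Big(\frac1n\sum_{t\in\mathcal T}Y_{t-j}\otimes\bX_t\Big)g_d(\hS)\Big].
\end{equation}
It uses only observations from the chosen half. The bracket is a regularised least squares estimator of $S^j\B$, with $1/d$ in the role of a ridge parameter. The average over $j$ prevents the variance from concentrating on a few lags.

\subsection{Choice of the Tuning Parameters}\label{sec:tuning}

Given $\alpha>1$, $\beta>1/2$ and $s\ge6$, let $\rho=\min(\rho_1,\rho_2,\rho_3)$, where
\begin{equation}\label{rho}
\frac1{\rho_1}=\frac{\alpha+2\beta}{2\beta-1}+\frac1{2s+1},\qquad
\frac1{\rho_2}=\frac{2\alpha}{2\beta-1},\qquad
\frac1{\rho_3}=1+\frac{\alpha}{2s(2\alpha-1)}.
\end{equation}
Put $r=(2\beta-1)/(2\alpha)$ and $\nu=1-1/\alpha$, and define
\[
\delta=T^{-\rho/2},\quad A=T\delta^2,\quad d_i=2^i\delta^{-1/r},\quad
L=\delta^{-2/(2s+1)},\quad L_*=\delta^{-1/s},\quad \theta_u=\delta^2|u|^s .
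\]
The inequalities $\rho\le\rho_1$, $\rho\le\rho_2$ and $\rho\le\rho_3$ are respectively equivalent to
\begin{equation}\label{three}
A\ge Ld_0^{1+1/\alpha},\qquad T\ge d_0^2,\qquad A^{1+\nu}\ge L_* .
\end{equation}
We also have
\begin{equation}\label{theta}
T\theta_u^2=(A/L)(|u|/L)^{2s}=A(|u|/L_*)^{2s},
\end{equation}
so that $d_0\le T\theta_u^2\le A$ for $L<|u|\le L_*$. The window size $M$ and a set $\mathcal I$ of levels are chosen as follows.
\begin{itemize}
\item[(I)] If $r<1$, take $M=\lceil d_0\rceil$ and $\mathcal I=\{0\}$.
\item[(II)] If $r\ge1$ and $A>\delta^{-1/4}$, take $M=\lceil A\rceil$ and $\mathcal I=\{0\}$.
\item[(III)] If $A\le\delta^{-1/4}$, take $M=\lceil\delta^{-2/5}\rceil$ and $\mathcal I=\{i\ge0:d_i\le A\}$.
\end{itemize}
Case (III) is the case $\rho\ge8/9$ of nearly parametric rates. It forces $r\ge4$, since $d_0\le A$. In every case $M=o(T)$, and $d_i\le M$ for $i\in\mathcal I$.

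\subsection{The Validated Estimator of $\{\B_u\}$}\label{sec:final}

Let $x$ be the pilot $\widetilde\B(d_0,M)$ computed from the first half. For $i\in\mathcal I$, let $y^{(i)}$ be the pilot $\widetilde\B(d_i,M)$ computed from the second half. Call a lag $u$ \emph{validated} if
\[
\|x_u\|_2>\theta_u\qquad\text{and}\qquad
\langle y^{(i)}_u,x_u\rangle\ge\tfrac12\|x_u\|_2^2\quad\text{for all $i\in\mathcal I$ with }d_i\le T\theta_u^2 .
\]
Set $\check\B_u=x_u$ if $|u|\le L$, or if $L<|u|\le L_*$ and $u$ is validated. Otherwise set $\check\B_u=0$.

In cases (I) and (II) our estimator is $\widehat\B=\check\B$. In case (III) we add a safeguard against rare degenerate designs. Let $\overline\B$ be the first-half pilot $\widetilde\B(d_0,\lceil A\rceil)$, with the coefficients at lags $|u|>L$ set to zero. Then $\widehat\B$ is the metric projection of $\check\B$ onto the closed ball in $\mathbb F$ with centre $\overline\B$ and radius $L\delta$.

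The reason for using several levels is that regularisation can turn a chance autocorrelation of the covariates into a false coefficient. This artefact fades as $d$ grows. A large $d$ is too noisy for estimation, because the variance at one lag can be of order $d^{1+1/\alpha}/T$. It is still usable for testing, because the variance in the single direction $x_u$ is only of order $d/T$.

\section{Rate of Convergence}\label{sec:rate}

\begin{assumptions}[Ill-Posedness, Lag Decay and Weak Dependence]\label{assB}
\mbox{}
\begin{itemize}
\item[(B1)] For each $\omega$, the operator $\F_\omega$ has an orthonormal basis of eigenfunctions $\varphi_j^\omega$, with eigenvalues $\lambda_1^\omega\ge\lambda_2^\omega\ge\cdots$, such that
\[
C_0^{-1}j^{-\alpha}\le\lambda_j^\omega\le C_0j^{-\alpha},\qquad \|\Q_\omega\varphi_j^\omega\|\le C_0j^{-\beta}.
\]
\item[(B2)] $\sum_t(1+|t|)^s\big(\|\R_t\|_1+\|\B_t\|_2\big)\le C_0$.
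\item[(B3)] $\sum_{t_1,t_2,t_3}\kappa(t_1,t_2,t_3)\le C_0$.
\end{itemize}
\end{assumptions}

Let $\mathcal P$ be the class of models \eqref{model} satisfying Assumptions \ref{assA} and \ref{assB}. The three conditions above are implied by conditions (B1), (B4) and (B6) in the arXiv version of \citet{PP18}, where $s=p+5$ for a positive integer $p$. That paper makes further assumptions, which we do not need. To show that they do not improve the rate, let $\mathcal P^\circ\subset\mathcal P$ be the subclass in which they hold too. Thus, in $\mathcal P^\circ$, the eigenbasis is closed under conjugation, the kernels of $\R_t$ and $\B_t$ are continuous, and
\begin{gather*}
\sum_i|\langle\Q_\omega\varphi_j^\omega,\varphi_i^\omega\rangle|\le C_0j^{-\beta},\qquad
\sum_t(1+|t|)^s\|\B_t\|_1\le C_0,\\
\sum_t|t|^{s-3}\big(\|\R_t\|_{\sup}+\|\B_t\|_{\sup}\big)\le C_0 .
\end{gather*}

\begin{theorem}[Minimax Rate]\label{main}
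Let $\alpha>1$, $\beta>1/2$ and $s\ge6$, and let $\rho=\min(\rho_1,\rho_2,\rho_3)$ be given by \eqref{rho}.
\begin{itemize}
\item[(i)] For every $C_0$, the estimator of Section \ref{sec:final} satisfies
\[
\sup_{\mathcal P}\ \E\sum_u\|\widehat\B_u-\B_u\|_2^2\lesssim T^{-\rho}.
\]
\item[(ii)] If $C_0$ exceeds a constant depending only on $(\alpha,\beta,s)$, then
\[
\inf_{\B^\dagger}\ \sup_{\mathcal P^\circ}\ \E\sum_u\|\B^\dagger_u-\B_u\|_2^2\gtrsim T^{-\rho},
\]
where the infimum is over all estimators based on $\{(X_t,Y_t)\}_{t=0}^{T-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
When $\alpha<\beta+1/2$ we have $1/\rho\le1/\rho_0+1/(2s)$, and hence $\rho>\rho_0-1/(2s)$. The bandwidth condition (B5) of \citet{PP18} requires $\gamma>1/(p+1)$. The exponent in \eqref{old} is therefore less than
\[
\rho_0-\max\Big\{\frac1{s-4},\ \frac{\alpha-1}{\alpha+2\beta}\Big\},
\]
and so is always smaller than $\rho$. For example, if $\alpha=\beta=2$, it is below $1/3$ for every $s$. By contrast, $\rho=21/43$ for $s=10$, and $\rho\to1/2$ as $s\to\infty$. The bias calculation behind \eqref{old} also uses $\beta<\alpha+1/2$, which is the saturation limit of Tikhonov regularisation. Theorem \ref{main} has no such restriction.
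\end{remark}

\begin{remark}
We have $\rho=\rho_1$ except in two regions:
\begin{align*}
\rho=\rho_2<\rho_1\quad&\text{when}\quad \alpha>2\beta+\frac{2\beta-1}{2s+1},\\
\rho=\rho_3<\rho_1\quad&\text{when}\quad \frac{\alpha+1}{2\beta-1}<\frac{\alpha}{2s(2\alpha-1)}-\frac1{2s+1}.
\end{align*}
The second region requires $\alpha<2s/(2s-1)$ and large $\beta$. The lower bound $T^{-\rho_1}$ is proved with i.i.d.\ Gaussian covariates, whereas the other two use dependent non-Gaussian covariates.
\end{remark}

As in \eqref{old}, the tuning parameters depend on the regularity exponents. We do not address adaptation to unknown $(\alpha,\beta,s)$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The Upper Bound}

We first study the pilot \eqref{pilot} for general $1\le d\le M$. Give $H^{\mathcal T}$ the squared norm $n^{-1}\sum_t\|y_t\|^2$, and define $\cX:\mathbb F_W\to H^{\mathcal T}$ by $(\cX w)_t=w\bX_t$. Then $\cX^*y=n^{-1}\sum_ty_t\otimes\bX_t$. Let $P$ be the orthogonal projection of $\mathbb F$ onto $\mathbb F_W$, and consider the operators on $\mathbb F_W$
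\[
\hG=\cX^*\cX,\qquad \Gamma_W=\E\hG=P\Gamma P,\qquad \Delta=\hG-\Gamma_W .
\]
The first two are right multiplication by $\hS$ and by $\Sigma$. We have
\begin{equation}\label{gd}
xg_d(x)^2\le d^2\min(x,1/d)\quad(x\ge0),\qquad\text{and so}\qquad \|g_d(\hG)\cX^*\|_\infty^2\le d .
\end{equation}
We will also use the notation
\begin{gather*}
\chi(u)=\min\{1,(2-2|u|/M)_+\},\qquad z_a=e^{-a\Gamma}\B,\qquad \Lambda_q=\int_0^d(1+a)^{-q}\,da,\\
\mathcal E=\min\big\{M^{-1}\Lambda_r,\ (d/M)^{s+1}+M^{-s}\Lambda_r\big\}.
\end{gather*}

Fix $|j|\le M$, so that $S^j\chi z_a\in\mathbb F_W$. Put $o^{(j)}_t=(((1-\chi)\B)*X)_{t-j}$ and $\epsilon^{(j)}_t=\epsilon_{t-j}$. Then $(Y_{t-j})_{t\in\mathcal T}=\cX S^j\chi\B+o^{(j)}+\epsilon^{(j)}$, and the bracket in \eqref{pilot} equals
\[
S^j\chi\B-e^{-d\hG}S^j\chi\B+g_d(\hG)\cX^*\big(o^{(j)}+\epsilon^{(j)}\big).
\]
Since $\Gamma$ commutes with $S$,
\[
\frac{\partial}{\partial a}\Big(e^{-(d-a)\hG}S^j\chi z_a\Big)=e^{-(d-a)\hG}\big(\Delta S^j\chi z_a+PS^j[\Gamma,\chi]z_a\big).
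\]
Integrating over $0\le a\le d$, we obtain $\widetilde\B(d,M)-\B=\sS_1+\sS_2+\sS_3$, where
\begin{align*}
\sS_1&=-(1-\chi)\B-\chi z_d+\av_jS^{-j}\Big\{g_d(\hG)\cX^*o^{(j)}+\int_0^de^{-(d-a)\hG}PS^j[\Gamma,\chi]z_a\,da\Big\},\\
\sS_2&=\av_jS^{-j}\int_0^de^{-(d-a)\hG}\Delta S^j\chi z_a\,da,\\
\sS_3&=\av_jS^{-j}g_d(\hG)\cX^*\epsilon^{(j)}.
\end{align*}
The first two terms are functions of the covariate process $X$ alone.

\subsubsection*{Bounding $\sS_1$}

We have $\E\|X_0\|^4\le3\|\R_0\|_1^2+\kappa(0,0,0)\lesssim1$ and $|(1-\chi)\B|_1\lesssim M^{-s}$. By the inequalities of Jensen and Minkowski, $\E\|o^{(j)}\|^4\lesssim M^{-4s}$. Now \eqref{gd} and parts (A) and (C) of Lemma \ref{flow} give
\begin{equation}\label{S1}
\big(\E\|\sS_1\|^4\big)^{1/4}\lesssim d^{-r}+d^{1/2}M^{-s}+\mathcal E .
\end{equation}

\subsubsection*{Bounding $\sS_2$}

Let $\Xi=\av_j\int_0^d\|\Delta S^j\chi z_a\|\,da$. Lemma \ref{cov}(A), parts (A) and (B) of Lemma \ref{flow}, and Minkowski's inequality yield
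\begin{equation}\label{S2}
\|\sS_2\|\le\Xi,\qquad \E\,\Xi^2\lesssim T^{-1}\big(M\Lambda_{r+1/2}^2+\Lambda_r^2\big).
\end{equation}

For case (III) we need to know how $\sS_2$ is spread over the lags. Suppose that $r\ge4$. Write $\sS_2=\sS_{21}+\sS_{22}$, where $\sS_{21}$ is defined like $\sS_2$ but with $\Gamma_W$ in place of $\hG$ in the exponential. As both operators are nonnegative, $\|e^{-a\hG}-e^{-a\Gamma_W}\|_\infty\le a\|\Delta\|_\infty$. Thus $\|\sS_{22}\|\le d\|\Delta\|_\infty\Xi$, and Lemma \ref{cov}(C) gives
\begin{equation}\label{S22}
\E\|\sS_{22}\|\lesssim dM^{3/2}/T .
\end{equation}
By Lemma \ref{flow}(A), $|S^j\chi z_a|_1^2\lesssim(1+a)^{-3}$. Apply the Cauchy--Schwarz inequality with the integrable weight $(1+a)^{-3/2}$, and then Lemma \ref{cov}(B). This gives
\[
\E\|(\sS_{21})_u\|_2^2\lesssim\frac1T\av_j\int_0^d(1+a)^{-3/2}\Big\{\E\big\|(e^{-(d-a)\Sigma}\bX_0)_{u+j}\big\|^2+k_{u+j}(a,j)\Big\}\,da ,
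\]
where $k_v(a,j)\ge0$, $\sum_vk_v(a,j)\le1$, and components outside $W$ are zero. By Lemma \ref{trace}, the average over $j$ of the first term in braces is at most
\[
M^{-1}\tr\big(\Sigma e^{-2(d-a)\Sigma}\big)\lesssim(1+d-a)^{-\nu}.
\]
Here we used $xe^{-2bx}\le\min(x,1/b)$ when $b=d-a\ge1$, and $\tr\Sigma\lesssim M$ otherwise. Splitting the integral at $d/2$, we conclude that
\begin{equation}\label{S21}
\E\|(\sS_{21})_u\|_2^2\lesssim T^{-1}(d^{-\nu}+\bar k_u),\qquad\text{where }\bar k_u\ge0,\quad\sum_u\bar k_u\le1 .
\end{equation}

\subsubsection*{Bounding $\sS_3$}

Component $v$ of $g_d(\hG)\cX^*\epsilon^{(j)}$ is $n^{-1}\sum_t\epsilon_{t-j}\otimes(g_d(\hS)\bX_t)_v$. Given $X$, its second moment is at most $C_0n^{-2}\sum_t\|(g_d(\hS)\bX_t)_v\|^2$. These bounds do not depend on $j$, and their sum over $v$ is $C_0n^{-1}\tr(\hS g_d(\hS)^2)$. The component $(\sS_3)_u$ is an average over the distinct positions $v=u+j$. Hence Jensen's inequality, \eqref{gd} and Lemma \ref{trace} give
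\begin{equation}\label{S3}
\E\|(\sS_3)_u\|_2^2\lesssim\frac{d^2}{TM}\,\E\tr\min(\hS,1/d)\lesssim\frac{d^{1+1/\alpha}}T .
\end{equation}
For $w\in\mathbb F_W$ we have $\langle g_d(\hG)\cX^*\epsilon^{(j)},w\rangle=\langle\epsilon^{(j)},\cX g_d(\hG)w\rangle$. By \eqref{gd}, its conditional second moment is at most $C_0d\|w\|^2/n$. Taking $w$ supported at one position and averaging over $j$, we find that for every Hilbert--Schmidt operator $h$,
\begin{equation}\label{weak}
\E\big[\langle(\sS_3)_u,h\rangle^2\mid X\big]\lesssim\frac dT\,\|h\|_2^2 .
\end{equation}

\subsubsection*{Inserting the tuning parameters}

Let $f^{(i)}$ be the term $\sS_1+\sS_2$ of $y^{(i)}$. Put $\varsigma^2=\delta^2/L$, so that $\varsigma^2\ge d_0^{1+1/\alpha}/T$ by \eqref{three}. Put $q_i=d_i^{-\nu}/T$ in case (III), and $q_0=0$ in the other cases. We claim that there are an event $G$, determined by $X$, and numbers $c_u,c_{u,i}\ge0$ such that
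\begin{equation}\label{summary}
\begin{gathered}
\E[\|x_u-\B_u\|_2^2;G]\lesssim\varsigma^2+c_u,\qquad \E[\|f_u^{(i)}\|_2^2;G]\lesssim q_i+c_{u,i},\\
\sum_{i\in\mathcal I}c_{u,i}\le c_u,\qquad\sum_uc_u\lesssim\delta^2 .
\end{gathered}
\end{equation}
The term $\sS_3$ of $x$ contributes $O(\varsigma^2)$ at each lag, by \eqref{S3}. In cases (I) and (II) we take $G$ to be the whole sample space, and it suffices to show that $\E\|\sS_1\|^2+\E\,\Xi^2\lesssim\delta^2$ for $d=d_0$. Recall that $d_0^{-r}=\delta$.

\emph{Case (I).} Here $\Lambda_r\lesssim d_0^{1-r}$ and $M\asymp d_0$, so every term of \eqref{S1} is $O(\delta)$. Since $T\ge d_0^2$, we have $\Lambda_r^2/T\lesssim\delta^2$. If $r<1/2$, then likewise $M\Lambda_{r+1/2}^2/T\lesssim d_0^{2-2r}/T\le\delta^2$. If $r\ge1/2$, then $M\Lambda_{r+1/2}^2\lesssim d_0\log^2(2d_0)\lesssim A=T\delta^2$.

\emph{Case (II).} Both $d_0^{1/2}M^{-s}$ and $M^{-s}\Lambda_r$ are at most $A^{1-s}\le\delta$. Also $(d_0/M)^{s+1}\le L^{-s-1}\le\delta$, and $\E\,\Xi^2\lesssim(A+\log^2(2d_0))/T\lesssim\delta^2$.

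\emph{Case (III).} For $i\in\mathcal I$ we have $d_i\le\delta^{-1/4}$ and $d_i/M\le\delta^{3/20}$. As $s\ge6$, the bound \eqref{S1} at level $d_i$ is $O(2^{-ir}\delta+\delta^{21/20})$. There are $O(\log T)$ levels, so the squares of these bounds sum to $O(\delta^2)$. The terms $\bar k_u/T$ in \eqref{S21}, summed over lags and levels, give $O(T^{-1}\log T)=O(\delta^2)$. Let $G$ be the event that the sum of the norms $\|\sS_{22}\|$, over $x$ and all the $y^{(i)}$, is at most $\delta$. Since $q_0\le\varsigma^2$, the claim follows. Moreover, by \eqref{S22} and Markov's inequality,
\begin{equation}\label{Gc}
\PP(G^c)\lesssim\frac{AM^{3/2}}{T\delta}\lesssim\delta^{2/5}\le L^{-2},
\end{equation}
where the last step uses $4/(2s+1)\le4/13<2/5$.

\subsubsection*{The validation step}

We show that
\begin{equation}\label{check}
\E[\|\check\B-\B\|^2;G]\lesssim\delta^2 .
\end{equation}
The lags $|u|\le L$ contribute $O(L\varsigma^2+\delta^2)=O(\delta^2)$, by \eqref{summary}. The lags $|u|>L_*$ contribute $O(L_*^{-2s})=O(\delta^2)$, by (B2).

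Let $L<|u|\le L_*$, and let $I_u$ be the largest level tested at $u$. Let $\mathcal G$ be the $\sigma$-field generated by $X$ and the errors of the first half. The errors of the second half are independent of $\mathcal G$. By \eqref{weak}, Lemma \ref{select} applies with $b=\B_u$, $\theta=\theta_u$ and $\sigma_i^2\asymp d_i/T$. Note that
\[
\theta_u^2=\varsigma^2(|u|/L)^{2s},\qquad \sum_{i\le I_u}\sigma_i^2\lesssim\theta_u^2,\qquad \sigma_0^2+\sum_iq_i\lesssim\varsigma^2 .
\]
If $\|\B_u\|_2>\theta_u/8$, part (A) of the lemma bounds the risk at lag $u$ by $O(\theta_u^2+c_u)$. Otherwise we use part (B). In case (III), $\sigma_i^2q_{i-1}$ grows geometrically in $i$, because $\nu<1$, so that $\sum_{1\le i\le I_u}\sigma_i^2q_{i-1}\lesssim\theta_u^2q_{I_u}$. Whatever the size of $\B_u$, we therefore have
\[
\E[\|\check\B_u-\B_u\|_2^2;G]\lesssim\theta_u\|\B_u\|_2+c_u+\varsigma^2(L/|u|)^{2s}+q_{I_u}.
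\]
The first three terms sum over $u$ to $O(\delta^2)$, by (B2), \eqref{summary} and $L\varsigma^2=\delta^2$. The last is present only in case (III), where $Tq_{I_u}\le2(T\theta_u^2)^{-\nu}$. By \eqref{theta},
\[
\sum_{L<|u|\le L_*}(T\theta_u^2)^{-\nu}\lesssim
\begin{cases}L_*A^{-\nu}&\text{if }2s\nu<1,\\ L\log T&\text{if }2s\nu\ge1.\end{cases}
\]
Both quantities are $O(A)$ by \eqref{three}, since $d_0$ is a positive power of $T$. This proves \eqref{check}, and with it part (i) of the theorem in cases (I) and (II).

\subsubsection*{The safeguard}

In case (III), apply the decomposition to $\widetilde\B(d_0,\lceil A\rceil)$. It gives $\|\overline\B-\B\|\le N_1+N_2$, with
\[
N_1=\Xi+\Big(\sum_{|u|\le L}\|(\sS_3)_u\|_2^2\Big)^{1/2},\qquad N_2=\|\sS_1\|+C_0L^{-s}.
\]
By \eqref{S2} and \eqref{S3}, $\E N_1^2\lesssim\delta^2$. By \eqref{S1} and $A\ge Ld_0$, we have $\E N_2^4\lesssim L^{-4s}=L^2\delta^4$. The distance from $\B$ to the ball is at most $(N_1+N_2-L\delta)_+\le N_1+N_2^2/(L\delta)$. Projection onto the ball is a contraction, so
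\[
\|\widehat\B-\B\|\le\min\{\|\check\B-\B\|,\,2L\delta\}+N_1+N_2^2/(L\delta).
\]
From \eqref{check} and \eqref{Gc} we get $\E\|\widehat\B-\B\|^2\lesssim\delta^2+L^2\delta^2\,\PP(G^c)\lesssim\delta^2$. This completes the proof of part (i).

\subsection{The Lower Bound}

We prove the lower bound $T^{-\rho_m}$ separately for $m=1,2,3$. Fix an orthonormal basis $\{e_j\}$ of continuous functions with $\sup_{[0,1]}\sum_{j\le J}|e_j|\lesssim J^{1/2}$. Periodised, continuous, compactly supported wavelets in their natural order have this property \citep[Section 9.3]{Dau92}. In all the models below,
\[
X_t=\sum_jj^{-\alpha/2}\xi_{tj}e_j ,
\]
where the scores $\xi_{tj}$ are built from an array $\{\zeta_{tj}\}$ of independent standard normal variables. The error $\epsilon_t$ is a standard normal multiple of $e_1$, and the range of every $\B_u$ lies in the span of $e_1$.

Several conditions defining $\mathcal P^\circ$ can be checked at once. We have $\|\B_u\|_1=\|\B_u\|_2$. The kernel of $\sum_jj^{-\alpha}e_j\otimes e_j$ is continuous, because $\alpha>1$. The eigenfunctions will always be real, and $e_1$ will lie in the span of at most two of them, so that $\sum_i|\langle\Q_\omega\varphi^\omega_j,\varphi^\omega_i\rangle|\le\sqrt2\|\Q_\omega\varphi^\omega_j\|$.

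If two such models have the same covariate law, and filters $\B$ and $\B'$, then conditioning on $X$ bounds the Kullback--Leibler divergence between the laws of the data by
\begin{equation}\label{KL}
\tfrac12T\,\langle\Gamma(\B-\B'),\B-\B'\rangle .
\end{equation}
Below, $c\in(0,1/5]$ is a small constant, and implied constants do not depend on it.

\subsubsection*{Many unknown lags: the exponent $\rho_1$}

Take $\xi=\zeta$, $J=\lceil T^{\rho_1/(2\beta-1)}\rceil$ and $N=\lceil T^{\rho_1/(2s+1)}\rceil$. Then
\[
J^{1-2\beta}\asymp N^{-2s-1}\asymp T^{-\rho_1},\qquad NJ^{\alpha+2\beta}\asymp T .
\]
Fix a nonzero smooth real function $\psi$ with compact support in $(0,1)$. For $\vartheta\in\{0,1\}^{NJ}$, put
\[
\Q_\omega=cJ^{-\beta}\sum_{l=0}^{N-1}\ \sum_{J<j\le2J}\vartheta_{lj}\,\psi(N|\omega|/\pi-l)\,e_1\otimes e_j .
\]
This is real and even in $\omega$, so the filter is real, and (B1) holds. Let $b_{uj}$ be the coefficient of $e_1\otimes e_j$ in $\B_u$. Parseval's identity for the derivatives in $\omega$ gives $\sum_u(1+|u|/N)^{2s+2}b_{uj}^2\lesssim J^{-2\beta}$. By the Cauchy--Schwarz inequality,
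\[
\sum_u(1+|u|)^s\|\B_u\|_2\lesssim N^{s+1/2}J^{1/2-\beta}\lesssim1 .
\]
Also $\|\B_u\|_{\sup}\lesssim J^{1/2-\beta}(1+|u|/N)^{-s-1}$, whence $\sum_u|u|^{s-3}\|\B_u\|_{\sup}\lesssim1$. All these models therefore belong to $\mathcal P^\circ$.

The $NJ$ summands are orthogonal in $\mathbb F$, with a common squared norm of order $c^2J^{-2\beta}/N$. By \eqref{KL}, changing one coordinate of $\vartheta$ gives a divergence $O(c^2TJ^{-\alpha-2\beta}/N)=O(c^2)$, which is at most $1/2$ for small $c$. Under this condition, Assouad's lemma \citep[Theorem 2.12]{Tsy09} states that every estimator of $\vartheta$ has worst-case expected Hamming loss at least $NJ/4$. The minimax risk is thus at least a constant times $J^{1-2\beta}\asymp T^{-\rho_1}$.

\subsubsection*{An unobserved direction: the exponent $\rho_2$}

Let $J=\lceil T^{1/(2\alpha)}\rceil$. Let $f_j=J^{-1/2}$ for $J<j\le2J$, and $f_j=0$ otherwise. Partition $\mathbb Z$ into blocks of length $T$, with a uniformly random origin. Let $m_t$ be constant on each block, and equal to $0$ or $\sqrt2$ with equal probabilities, independently across blocks and of $\zeta$. Put
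\[
\bar\zeta_t=\sum_jf_j\zeta_{tj},\qquad \xi_{tj}=\zeta_{tj}+(m_t-1)\bar\zeta_tf_j .
\]
These scores are strictly stationary and uncorrelated, with unit variance. The process $X_t$ is the sum of a Gaussian process and the independent process $m_t\bar\zeta_t\phi$, where $\phi=\sum_jj^{-\alpha/2}f_je_j$ satisfies $\|\phi\|^4\le J^{-2\alpha}\le1/T$.

A fourth cumulant of the process $m_t\bar\zeta_t$ is a sum over the three pairings of its four time indices. A pairing contributes $\operatorname{cov}(m_t^2,m_{t'}^2)$ if it has the form $\{t,t\},\{t',t'\}$, and zero otherwise. This covariance lies in $[0,1]$ and vanishes for $|t-t'|\ge T$. Hence the sum in (B3) is at most $6$.

Consider the two filters supported at lag zero with
\[
\B_0=\pm e_1\otimes b,\qquad b=J^{-\beta}\sum_{J<j\le2J}(j/J)^{\alpha/2}e_j .
\]
Both models are in $\mathcal P^\circ$, and $\langle b,X_t\rangle$ is a multiple of $m_t\bar\zeta_t$. With probability at least $1/4$, we have $m_t=0$ for all $0\le t<T$, and then the two models produce identical data. One of the two risks is therefore at least $\|b\|^2/4\gtrsim J^{1-2\beta}\asymp T^{-\rho_2}$.

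\subsubsection*{A spurious autocorrelation: the exponent $\rho_3$}

Put
\[
K=\big\lceil T^{1/(\alpha+2s(2\alpha-1))}\big\rceil,\qquad N=\lceil K^{2\alpha-1}\rceil,\qquad \tau^2=cNK/T,\qquad \mu=\tau K^{-\alpha/2}.
\]
Then $K\le N\lesssim T^{1/12}$, so $\tau\to0$, and
\begin{equation}\label{mu}
\mu^2\asymp cK^\alpha/T\asymp cN^{-2s}\asymp cT^{-\rho_3}.
\end{equation}
We construct Gaussian alternatives whose filters are at distance of order $\mu$ from a filter $\B^0$. We then construct a null model with filter $\B^0$, whose covariates imitate a randomly chosen alternative with constant probability. The filter $\B^0$ equals $e_1\otimes e_1$ at lag zero and vanishes elsewhere.

\medskip\noindent\emph{The alternatives.} Let $\eta_u(t)=\zeta_{t-u,1}+\zeta_{t+u,1}$. For $\iota=(u,k,\pm)$, with $1\le u\le N$ and $K<k\le2K$, set
\[
\xi_{tk}=\zeta_{tk}\pm\tau\eta_u(t),\qquad \xi_{tj}=\zeta_{tj}\quad(j\ne k).
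\]
The spectral density is diagonal except on the span of $e_1$ and $e_k$, where it equals
\[
\begin{pmatrix}1&y\\ y&\ell+y^2\end{pmatrix},\qquad \ell=k^{-\alpha},\quad y=\pm2\tau\ell^{1/2}\cos(u\omega).
\]
The vector $(1,y\Phi)$ is an eigenvector if $1+(\ell+y^2)\Phi=\Phi+y^2\Phi^2$. By the implicit function theorem, this equation has a smooth solution $\Phi(y,\ell)$ near the origin, with $\Phi(0,0)=1$. The corresponding eigenvalue is $\lambda=1+y^2\Phi\in[1,2]$, and the other eigenvalue is $\ell/\lambda$. Define $\B^\iota$ by
\[
\Q^\iota_\omega=e_1\otimes\big(e_1+h(\omega)e_k\big),\qquad h=y\,\Phi(y,\ell).
\]
This operator annihilates every eigenfunction except the first, so (B1) holds.

As a function of $u\omega$, $h$ is real and even, its $L^2$ norm is of order $\mu$, and its derivatives of any fixed order are $O(\mu)$. The autocovariances at nonzero lags are $O(\mu)$ and are confined to $\pm u,\pm2u$. Hence the nonzero lags contribute $O(\mu N^s)=O(1)$ to the sum in (B2). They contribute $O(\mu N^{s-3}K)=O(1)$ to the sum of supremum norms. The covariates are Gaussian, so (B3) holds, and the model belongs to $\mathcal P^\circ$. Furthermore, for a constant $c_1>0$,
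\begin{equation}\label{sep}
\|\B^\iota-\B^0\|\ge2c_1\mu .
\end{equation}

Let $\PP_\iota$ be the law of the data in this model. Let $\PP'_\iota$ be the law obtained with the same covariates and the filter $\B^0$. By \eqref{KL} and \eqref{mu}, their divergence is $O(T\mu^2K^{-\alpha})=O(c)$. By Pinsker's inequality we may fix $c$ so that their total variation distance is at most $1/4$ for every $\iota$.

\medskip\noindent\emph{The null model.} Partition $\mathbb Z$ into blocks of length $2T$, with a uniformly random origin. On a given block, regard $\eta_u$ as a vector in $\mathbb R^{2T}$, and put $\mathsf G=\sum_{u=1}^N\eta_u\eta_u^\top$. Call the block \emph{good} if $\|\mathsf G\|_\infty\le5T$, and \emph{bad} otherwise.

The norm of $\mathsf G$ equals that of the $N\times N$ Gram matrix of the $\eta_u$, whose mean is $4T$ times the identity. Each entry of the Gram matrix is a Gaussian quadratic form with variance $O(T)$. For Gaussian polynomials of degree two and $m\ge2$, the $L^m$ norm is at most $m-1$ times the $L^2$ norm \citep[Theorem 5.10]{Jan97}. So, for fixed $m$, the Frobenius norm of the centred Gram matrix is $O(NT^{1/2})$ in $L^m$. Taking $m=10$ and using $N\lesssim T^{1/12}$ gives
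\begin{equation}\label{bad}
\PP(\text{bad})\lesssim(NT^{-1/2})^{10}\lesssim T^{-4}.
\end{equation}

We set $\xi=\zeta$, except for the scores with $K<k\le2K$ on good blocks. On such a block these scores form a vector in $\mathbb R^{2TK}$. Let $\mathsf D$ be the block diagonal matrix made of $K$ copies of $\tau^2\mathsf G/(NK)=c\,\mathsf G/T$. Then $0\le\mathsf D\le I$. Let $\mathcal H$ be the $\sigma$-field generated by the origin and $\{\zeta_{t1}\}$. Given $\mathcal H$, and independently across good blocks, we use one of the following rules, each with probability $1/2$.
\begin{enumerate}
\item Draw $\iota$ uniformly and use the scores of alternative $\iota$. This adds to $\zeta$ an independent symmetric vector $\mathsf m$, with $\E[\mathsf m\mathsf m^\top\mid\mathcal H]=\mathsf D$.
\item Draw the scores from $N(0,I-\mathsf D)$.
\end{enumerate}
The resulting process is strictly stationary. Given $\mathcal H$, the scores with $K<k\le2K$ are symmetric and have identity covariance. Their conditional moments up to order three are thus those of $\zeta$. It follows that all scores are uncorrelated with unit variance, and that a fourth cumulant vanishes unless all four of its scores have $K<k\le2K$.

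Such a cumulant is the expectation of the conditional cumulant given $\mathcal H$, because the conditional means and covariances are constant. The conditional cumulant vanishes unless the four times lie in one good block. In that case, for indices $i_1,\dots,i_4$ of the form $(t,k)$, the terms linear in $\mathsf D$ cancel between the two rules, and what remains is
\begin{equation}\label{nullcum}
\tfrac12\E[\mathsf m_{i_1}\mathsf m_{i_2}\mathsf m_{i_3}\mathsf m_{i_4}\mid\mathcal H]
+\tfrac12\big(\mathsf D_{i_1i_2}\mathsf D_{i_3i_4}+\mathsf D_{i_1i_3}\mathsf D_{i_2i_4}+\mathsf D_{i_1i_4}\mathsf D_{i_2i_3}\big).
\end{equation}
Fix the origin, two lags $u,u'$, and one of four times $t_1,\dots,t_4$. Summing over the other three times in the same block, we have
\[
\sum\big|\E[\eta_u(t_1)\eta_u(t_2)\eta_{u'}(t_3)\eta_{u'}(t_4);\ \text{good}]\big|\lesssim T+T^3\,\PP(\text{bad})^{1/2}\lesssim T .
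\]
Indeed, without the restriction to good blocks, each pairing in Isserlis' formula has $O(T)$ nonzero terms. The correction is bounded using the Cauchy--Schwarz inequality and \eqref{bad}.

Each of the four terms in \eqref{nullcum} is a combination of such products. After summation over the $k$ indices, the coefficients add up to $\tau^4/2$ in each term. The nuclear norm of a matrix is at most the sum of the absolute values of its entries. So the sum in (B3) is $O(\tau^4T)=O(N^4/T)=O(1)$. With the filter $\B^0$, this model belongs to $\mathcal P^\circ$. Let $\PP_0$ be the law of its data.

\medskip\noindent\emph{Comparison.} With probability at least $1/2$, the times $0,\dots,T-1$ lie in a single block. If that block is good, it follows the first rule with probability $1/2$. Under $\B^0$, the observed responses depend on $X$ only through the observed covariates. Hence, for any event $\Omega_*$ determined by the data,
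\[
\PP_0(\Omega_*)\ge\frac14\Big\{\frac1{2NK}\sum_\iota\PP'_\iota(\Omega_*)-\PP(\text{bad})\Big\}.
\]
Given an estimator $\B^\dagger$, take $\Omega_*=\{\|\B^\dagger-\B^0\|\ge c_1\mu\}$. If $\PP_\iota(\Omega_*)\le1/2$ for some $\iota$, then by \eqref{sep} the risk under that alternative is at least $c_1^2\mu^2/2$. Otherwise $\PP'_\iota(\Omega_*)\ge1/4$ for every $\iota$, and the risk under the null model is at least $(1/16-o(1))c_1^2\mu^2$. By \eqref{mu}, both bounds are of order $T^{-\rho_3}$. This completes the proof of Theorem \ref{main}.\qed

\section{Appendix}

We prove here the four lemmas used for the upper bound. The first three are stated under Assumptions \ref{assA} and \ref{assB}, in the notation of Section \ref{sec:proof}, with $1\le d\le M$.

\begin{lemma}\label{flow}
The filters $z_a=e^{-a\Gamma}\B$ have the following properties.
\begin{itemize}
\item[(A)] For $a\ge0$, $\|z_a\|\lesssim(1+a)^{-r}$ and $|z_a|_1^2\lesssim(1+a)^{1-r}$.
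\item[(B)] For $0\le a\le M$, $\langle\Gamma\chi z_a,\chi z_a\rangle\lesssim(1+a)^{-2r-1}$.
\item[(C)] $\int_0^d\|[\Gamma,\chi]z_a\|\,da\lesssim\mathcal E$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) By \eqref{parseval} and (B1), $\|z_a\|^2\lesssim\sum_jj^{-2\beta}\exp(-2aj^{-\alpha}/C_0)$. For $a\ge1$ put $J=a^{1/\alpha}$. Each term with $j\le J$ is $O(J^{-2\beta})$, and the others sum to $O(J^{1-2\beta})$. As $J^{1-2\beta}=a^{-2r}$, the first bound follows.

Next we conjugate by a weight, following the idea of \citet{CT73}. For $b\ge1$ let $\psi_b(u)=(1+|u|/b)^s$. By convexity,
\[
\Big|\frac{\psi_b(v)}{\psi_b(u)}-1\Big|\le\Big(1+\frac{|v-u|}b\Big)^s-1\le\frac{(1+|v-u|)^s}b .
\]
Young's inequality and (B2) give $\|\psi_b\Gamma\psi_b^{-1}-\Gamma\|_\infty\le C_0/b$. Since $\Gamma\ge0$, it follows that $\|\psi_be^{-a\Gamma}\psi_b^{-1}\|_\infty\le e^{C_0a/b}$. As $\|\psi_b\B\|\le C_0$, we obtain
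\begin{equation}\label{local}
\|\psi_bz_a\|\lesssim1\qquad(0\le a\le b).
\end{equation}
With $b=1+a$ this gives $\sum_uu^2\|(z_a)_u\|_2^2\lesssim(1+a)^2$. Splitting the lags at $|u|=N\ge1$, we get
\[
|z_a|_1\lesssim N^{1/2}(1+a)^{-r}+N^{-1/2}(1+a).
\]
The choice $N=(1+a)^{1+r}$ proves the second bound.

(B) We have $([\Gamma,\chi]w)_v=\sum_u(\chi(u)-\chi(v))w_u\R_{v-u}$, and $\chi$ has Lipschitz constant $2/M$. Hence $\|[\Gamma,\chi]\|_\infty\lesssim1/M$. Also $\|\Gamma z_a\|\le\|\Gamma e^{-a\Gamma/2}\|_\infty\|z_{a/2}\|\lesssim(1+a)^{-r-1}$. The claim follows from
\[
\langle\Gamma\chi z_a,\chi z_a\rangle\le\big(\|\Gamma z_a\|+\|[\Gamma,\chi]z_a\|\big)\|z_a\| .
\]

(C) The bound $M^{-1}\Lambda_r$ is immediate from the above. For the other bound, split $z_a$ into its parts on $|u|\le M/4$ and on $|u|>M/4$. The commutator acts on the first part only through the $\R_h$ with $|h|\ge M/4$, which gives $O(M^{-s}\|z_a\|)$. By \eqref{local} with $b=d$, the second part has norm $O((d/M)^s)$, so it contributes $O(M^{-1}(d/M)^s)$. Now integrate over $a$.
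\end{proof}

\begin{lemma}\label{trace}
For $1\le a\le M$, both $\tr\min(\Sigma,1/a)$ and $\E\tr\min(\hS,1/a)$ are $O(Ma^{-\nu})$.
\end{lemma}

\begin{proof}
If $\Sigma'$ is nonnegative and nuclear, then $\min(\Sigma',1/a)$ is dominated both by $I/a$ and by $\Sigma'$. Hence, for any fixed orthogonal projection $\Pi$, both quantities in the lemma are at most
\[
a^{-1}\operatorname{rank}\Pi+\tr\big(\Sigma(I-\Pi)\big).
\]
Let $m=4M+1$ and $\omega_k=2\pi k/m$ for $k\in W$. The discrete Fourier transform is unitary on the complexification of $H^W$. Its $k$th component, $m^{-1/2}\sum_{v\in W}e^{\ii v\omega_k}X_{-v}$, has covariance
\[
\sum_{|h|<m}(1-|h|/m)e^{-\ii h\omega_k}\R_h ,
\]
which is within $C_0/m$ of $\F_{\omega_k}$ in nuclear norm. Let $\Pi$ project the $k$th component onto the first $J=\lceil a^{1/\alpha}\rceil$ eigenfunctions of $\F_{\omega_k}$, for each $k$. The bound becomes $O(mJ/a+mJ^{1-\alpha}+1)=O(Ma^{-\nu})$.
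\end{proof}

\begin{lemma}\label{cov}
Let $w\in\mathbb F_W$ be deterministic, and let $a\ge0$.
\begin{itemize}
\item[(A)] $\E\|\Delta w\|^2\lesssim T^{-1}\big(M\langle\Gamma w,w\rangle+\|w\|^2\big)$.
\item[(B)] There are $k_v\ge0$, depending on $w$ and $a$, with $\sum_vk_v\le1$ and
\[
\E\|(e^{-a\Gamma_W}\Delta w)_v\|_2^2\lesssim T^{-1}|w|_1^2\big\{\E\|(e^{-a\Sigma}\bX_0)_v\|^2+k_v\big\},\qquad v\in W .
\]
\item[(C)] $\E\|\Delta\|_\infty^2\lesssim M^2/T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{U_t\}$ and $\{V_t\}$ be centred and jointly stationary in $H$, with finite fourth moments. Put $D=n^{-1}\sum_{t\in\mathcal T}(U_t\otimes V_t-\E[U_t\otimes V_t])$. Expanding fourth moments in coordinates gives
\begin{multline*}
\E\|D\|_2^2=\frac1{n^2}\sum_{t,t'}\Big\{\E\langle U_t,U_{t'}\rangle\,\E\langle V_t,V_{t'}\rangle
+\big\langle\E[U_t\otimes V_{t'}],\E[U_{t'}\otimes V_t]\big\rangle\\
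+\tr\cum(U_t,V_t,U_{t'},V_{t'})\Big\}.
\end{multline*}
Let $\Theta(U)=\sum_h\|\E[U_h\otimes U_0]\|_1$. The first term contributes at most $n^{-1}\Theta(U)\E\|V_0\|^2$, and the second at most $n^{-1}\sum_h\|\E[U_h\otimes V_0]\|_2^2$. For a finitely supported sequence $(f_h)$ in $H$, we have $\E(\sum_h\langle f_h,U_h\rangle)^2\le\Theta(U)\sum_h\|f_h\|^2$. By duality, $\sum_h\|\E[\xi U_h]\|^2\le\Theta(U)\E\xi^2$ for every real random variable $\xi$. Applying this to the coordinates of $V_0$, we conclude that
\begin{equation}\label{var}
\E\|D\|_2^2\le\frac2n\,\Theta(U)\,\E\|V_0\|^2+\Big|\frac1{n^2}\sum_{t,t'}\tr\cum(U_t,V_t,U_{t'},V_{t'})\Big| .
\end{equation}
By symmetry, $U$ and $V$ may be interchanged in the first term.

Now let $U=w*X$, and let $\K=n^{-2}\sum_{t,t'}\cum(U_t,\bX_t,U_{t'},\bX_{t'})$, an operator on $H\otimes H^W=\mathbb F_W$. Its blocks satisfy
\[
\|\K_{vv'}\|_1\le\frac1n\sum_{h,u,u'}\|w_u\|_2\|w_{u'}\|_2\,\kappa(h-u+v',\,h-v+v',\,v'-u').
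\]
For fixed $u,u'$, the argument of $\kappa$ is an injective function of $(h,v,v')$. When $v=v'$, it is an injective function of $(h,v,u')$ for fixed $u$, and of $(h,v,u)$ for fixed $u'$. Using (B3), and in the diagonal case $2\|w_u\|_2\|w_{u'}\|_2\le\|w_u\|_2^2+\|w_{u'}\|_2^2$, we find
\begin{equation}\label{K}
\|\K\|_1\le C_0|w|_1^2/n,\qquad \sum_v\|\K_{vv}\|_1\le C_0\|w\|^2/n .
\end{equation}

(A) Take $V_t=X_{t-v}$, so that $D=(\Delta w)_v$. Then $\Theta(V)\le C_0$ and $\E\|U_0\|^2=\langle\Gamma w,w\rangle$, and the cumulant term in \eqref{var} is $|\tr\K_{vv}|$. Sum over $v$ and use \eqref{K}.

(B) Take $V_t=(e^{-a\Sigma}\bX_t)_v$, so that $D=(e^{-a\Gamma_W}\Delta w)_v$. Here $\Theta(U)\le C_0|w|_1^2$. The cumulant term is the absolute value of the trace of the $(v,v)$ block of $e^{-a\Gamma_W}\K e^{-a\Gamma_W}$. These terms sum over $v$ to at most $\|\K\|_1$, and \eqref{K} applies.

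(C) We have $\|\Delta\|_\infty\le\|\hS-\Sigma\|_2$. Apply \eqref{var} with $U_t=X_{t-v}$ and $V_t=X_{t-v'}$. By (B2) and (B3), each of the $(4M+1)^2$ blocks of $\hS-\Sigma$ has mean squared norm $O(1/T)$.
\end{proof}

\begin{lemma}\label{select}
Let $b$ be a fixed element of a real separable Hilbert space, let $\theta>0$, let $\mathcal G$ be a $\sigma$-field, and let $G\in\mathcal G$. Let $x,f_0,\dots,f_I$ be $\mathcal G$-measurable. Let $y_i=b+f_i+Z_i$, where $\E[\langle Z_i,h\rangle^2\mid\mathcal G]\le\sigma_i^2\|h\|^2$ for all $\mathcal G$-measurable $h$. Put $\check b=x$ if $\|x\|>\theta$ and $\langle y_i,x\rangle\ge\|x\|^2/2$ for all $0\le i\le I$, and put $\check b=0$ otherwise. Write $m_{-1}=\E[\|x-b\|^2;G]$ and $m_i=\E[\|f_i\|^2;G]$. Then the following hold, with absolute implied constants.
\begin{itemize}
\item[(A)] $\E[\|\check b-b\|^2;G]\lesssim\theta^2+\sum_{i=-1}^Im_i+\sum_{i=0}^I\sigma_i^2$.
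\item[(B)] If $\|b\|\le\theta/8$, then $\E[\|\check b-b\|^2;G]\lesssim\|b\|^2+m_I+\theta^{-2}\sum_{i=0}^I\sigma_i^2m_{i-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta_i=\langle Z_i,x\rangle/\|x\|$, with $\zeta_i=0$ if $x=0$. Then $\E[\zeta_i^2\mid\mathcal G]\le\sigma_i^2$.

(A) If $x$ is kept, the error is $\|x-b\|$. If it is discarded, the error is $\|b\|\le\|x\|+\|x-b\|$. In that case either $\|x\|\le\theta$, or $\|x\|^2/2<\langle x-y_i,x\rangle$ for some $i$. The latter implies $\|x\|\le2(\|x-b\|+\|f_i\|+|\zeta_i|)$. Square and take expectations.

(B) It suffices to bound $\E[\|\check b\|^2;G]$. The event $\{\|f_I\|>\|x\|/8\}$ contributes at most $64m_I$. Outside this event, let $i^*$ be the first index with $\|f_i\|\le\|x\|/8$, and let
\[
G_i=G\cap\{i^*=i,\ \|x\|>\theta\}\in\mathcal G .
\]
On $G_i$, keeping $x$ requires $\zeta_i\ge\|x\|/2-\|b\|-\|f_i\|\ge\|x\|/4$. Thus $\|\check b\|^2\le16\zeta_i^2$ on $G_i$, and this event contributes at most $16\sigma_i^2\,\PP(G_i)$. On $G_0$ we have $\|x-b\|>\theta/8$, and on $G_i$ with $i\ge1$ we have $\|f_{i-1}\|>\theta/8$. So $\PP(G_i)\le64m_{i-1}/\theta^2$ for every $i$, and the claim follows.
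\end{proof}

\begin{thebibliography}{99}

\bibitem[Brillinger(2001)]{Bri01}
Brillinger, D.~R. (2001). \emph{Time Series: Data Analysis and Theory}. SIAM, Philadelphia.

\bibitem[Caponera and Panaretos(2022)]{CP22}
Caponera, A. and Panaretos, V.~M. (2022). On the rate of convergence for the autocorrelation operator in functional autoregression. arXiv:2202.09287.

\bibitem[Coifman and Donoho(1995)]{CD95}
Coifman, R.~R. and Donoho, D.~L. (1995). Translation-invariant de-noising. In \emph{Wavelets and Statistics}, Lecture Notes in Statistics 103, 125--150. Springer, New York.

\bibitem[Combes and Thomas(1973)]{CT73}
Combes, J.~M. and Thomas, L. (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} \textbf{34}, 251--270.

\bibitem[Daubechies(1992)]{Dau92}
Daubechies, I. (1992). \emph{Ten Lectures on Wavelets}. SIAM, Philadelphia.

\bibitem[Donoho and Johnstone(1998)]{DJ98}
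Donoho, D.~L. and Johnstone, I.~M. (1998). Minimax estimation via wavelet shrinkage. \emph{Ann. Statist.} \textbf{26}, 879--921.

\bibitem[Engl et~al.(1996)]{EHN96}
Engl, H.~W., Hanke, M. and Neubauer, A. (1996). \emph{Regularization of Inverse Problems}. Kluwer, Dordrecht.

\bibitem[Hall and Horowitz(2007)]{HH07}
Hall, P. and Horowitz, J.~L. (2007). Methodology and convergence rates for functional linear regression. \emph{Ann. Statist.} \textbf{35}, 70--91.

\bibitem[H\"ormann et~al.(2015)]{HKK15}
H\"ormann, S., Kidzi\'nski, {\L}. and Kokoszka, P. (2015). Estimation in functional lagged regression. \emph{J. Time Series Anal.} \textbf{36}, 541--561.

\bibitem[Imaizumi and Kato(2018)]{IK18}
Imaizumi, M. and Kato, K. (2018). PCA-based estimation for functional linear regression with functional responses. \emph{J. Multivariate Anal.} \textbf{163}, 15--36.

\bibitem[Janson(1997)]{Jan97}
Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

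\bibitem[Mas and Roche(2026)]{MR26}
Mas, A. and Roche, A. (2026). Minimax prediction in the functional autoregressive model. arXiv:2607.04823.

\bibitem[Panaretos and Tavakoli(2013)]{PT13}
Panaretos, V.~M. and Tavakoli, S. (2013). Fourier analysis of stationary time series in function space. \emph{Ann. Statist.} \textbf{41}, 568--603.

\bibitem[Pham and Panaretos(2018)]{PP18}
Pham, T. and Panaretos, V.~M. (2018). Methodology and convergence rates for functional time series regression. \emph{Statist. Sinica} \textbf{28}, 2521--2539. arXiv:1612.07197.

\bibitem[Rub\'in and Panaretos(2020)]{RP20}
Rub\'in, T. and Panaretos, V.~M. (2020). Functional lagged regression with sparse noisy observations. \emph{J. Time Series Anal.} \textbf{41}, 858--882.

\bibitem[Tsybakov(2009)]{Tsy09}
Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer, New York.

\end{thebibliography}

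\end{document}
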